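\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Go}{G^{(0)}}
\newcommand{\fub}{\mathbin{\overline{\otimes}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
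\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\subjclass[2020]{46L55, 47L55, 46L08, 22A22.}
\keywords{Hao-Ng isomorphism, groupoid, C*-envelope, injective envelope, reduced crossed product, product system.}
\title[The Hao-Ng isomorphism theorem for groupoids]{The Hao-Ng isomorphism theorem\\ for reduced groupoid crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which locally compact groupoids $G$ with Haar system satisfy the reduced Hao-Ng isomorphism: $\cO_X\rtimes_rG\cong\cO_{X\rtimes_rG}$ canonically for all actions of $G$ on $\rC^*$-correspondences if and only if $G$ is Hausdorff. The same criterion holds for product systems, and for the commutation of the $\rC^*$-envelope with reduced crossed products of arbitrary operator algebras. These results come from a formula for the $\rC^*$-envelope of a reduced crossed product that is valid for Hausdorff and non-Hausdorff groupoids alike.
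\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Operator algebras are often built in stages, and their structure becomes much more accessible when the stages can be interchanged. The Hao-Ng isomorphism problem asks whether this is possible for crossed products and Cuntz-Pimsner algebras. Given an action of $G$ on a $\rC^*$-correspondence $X$, is $\cO_X\rtimes_rG$ the Cuntz-Pimsner algebra of the correspondence $X\rtimes_rG$? In this paper we answer the question when $G$ is a locally compact groupoid with a Haar system. This class contains the groupoids that arise from foliations, pseudogroups and bundles of groups, many of which are not Hausdorff.

For groups, the isomorphism was obtained by Hao and Ng in the amenable case \cite{HN}, by B\'edos, Kaliszewski, Quigg and Robertson in the discrete exact case \cite{BKQR}, and by Katsoulis in the discrete case \cite{Kats}. Katsoulis and Ramsey \cite{KR1,KR2} reduced the problem to the identity $\rC^*_e(\A)\rtimes_rG\cong\rC^*_e(\A\rtimes_rG)$ for the tensor algebra $\A$ of $X$, and proved this identity for abelian groups and for hyperrigid algebras. Dor-On and Thompson \cite{DT} proved it for approximately unital $\A$ under their condition (S), which asks for a faithful covariant representation with the unique extension property. They deduced the Hao-Ng isomorphism for all locally compact groups and non-degenerate correspondences. By self-adjoint methods, Mukohara and Suzuki \cite{MS} covered degenerate correspondences, and Paraskevas \cite{Par} covered product systems. The analogue for full crossed products is false \cite{DT2,MS}.

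For groupoids, the closest earlier result that we know of is due to Deaconu \cite[Theorem 6.4]{Dea}. It concerns amenable Hausdorff groupoids, and assumes in addition that Katsura's ideals satisfy $J_{X\rtimes G}\cong J_X\rtimes G$. We show that the Hausdorff property is the only hypothesis that matters.

\begin{theoremx}\label{t:a}
Let $G$ be a locally compact groupoid with Hausdorff unit space and a Haar system. The following are equivalent, where all isomorphisms are the canonical ones.
\begin{enumerate}
\item $G$ is Hausdorff.
\item $\cO_X\rtimes_rG\cong\cO_{X\rtimes_rG}$ for every generalized gauge action of $G$ on a C*-correspondence $X$.
\item $\cO^r_X\rtimes_rG\cong\cO^r_{X\rtimes_rG}$ for every generalized gauge action of $G$ on a product system $X$ over a submonoid of a group.
\item $\rC^*_e(\A)\rtimes_rG\cong\rC^*_e(\A\rtimes_rG)$ for every operator algebra dynamical system $(\A,G,\alpha)$.
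\end{enumerate}
\end{theoremx}

Here $\cO_X^r$ is Sehnem's reduced covariance algebra. There are no countability or amenability assumptions. When $G$ has a single unit, (2) and (3) are the Hao-Ng theorems of \cite{DT,MS,Par}, and (4) is \cite[Theorem B]{DT} with neither condition (S) nor an approximate identity. In the other direction, Example \ref{e:double} gives an amenable \'etale groupoid for which the two sides of (2) have different $K$-theory.

The positive part of Theorem \ref{t:a} follows from a computation of the $\rC^*$-envelope that holds for every groupoid. The algebra $\A$ has fibres $\A_u$ over the unit space, and the quotient map $\eps_u$ onto $\rC^*_e(\A_u)$ induces a regular representation $\Ind\eps_u$ of $\rC^*_e(\A)\rtimes_rG$.

\begin{theoremx}\label{t:b}
Let $G$ be as in Theorem \ref{t:a}, not necessarily Hausdorff, and let $(\A,G,\alpha)$ be an operator algebra dynamical system. Then
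\[
\rC^*_e(\A\rtimes_rG)\cong\big(\rC^*_e(\A)\rtimes_rG\big)\Big/\bigcap_{u\in\Go}\ker\Ind\eps_u .
\]
If $G$ is Hausdorff, the intersection is zero.
\end{theoremx}

In particular, we can identify $\cO_{X\rtimes_rG}$ even when the Hao-Ng isomorphism fails (Corollary \ref{c:formula}).

As in \cite{KR2,DT}, we use multipliers and multiplicative domains to reduce Theorem \ref{t:b} to a uniqueness statement for completely positive extensions of a regular representation. We only ask for uniqueness among extensions whose matrix entries lie in the injective envelope. The idea of restricting the range of an extension appears in the work of Clou\^atre and Thompson \cite{CT}. Uniqueness is proved in two steps. For an isotropy group, we iterate a hypothetical second extension and show that its multiplicative defect accumulates without bound. We then pass from the isotropy group to the groupoid by a base change, which needs neither a disintegration theorem nor a measurable section.

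Section \ref{s:prelim} fixes notation and constructs the actions we need. Theorem \ref{t:b} is proved in Section \ref{s:env}, and Theorem \ref{t:a} in Section \ref{s:haong}.

\section{Preliminaries}\label{s:prelim}

\subsection{The C*-envelope and the injective envelope}\label{ss:env}

Our general reference is \cite{BLM}. We write $[\,\cdot\,]$ for closed linear span, and ucp (ccp) for unital (contractive) completely positive. An \emph{operator algebra} is a closed subalgebra $\A$ of a $\rC^*$-algebra. If $\A$ generates $\cC$, an ideal $J\lhd\cC$ is a \emph{boundary ideal} when $\cC\to\cC/J$ is completely isometric on $\A$. The largest boundary ideal is the \emph{Shilov ideal}, and the quotient by it is the \emph{$\rC^*$-envelope} $\rC^*_e(\A)$. By Meyer's theorem \cite{Mey}, a completely isometric homomorphism between operator algebras remains completely isometric after a new unit is adjoined to both.

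An operator system $\cS$ has an \emph{injective envelope} $\R$ \cite{Ham1}. This is an injective $\rC^*$-algebra in which $\cS$ generates $\rC^*_e(\cS)$. It is \emph{essential}: a ucp map on $\R$ that is completely isometric on $\cS$ is completely isometric.

Let $E\subseteq\bB(\cH)$ be a closed subspace and $\K$ a Hilbert space. We identify $\xi\in\K$ with the operator $\zeta\mapsto\zeta\otimes\xi$ on $\cH$ and, as in \cite{Ham2}, put
\[
E\fub\bB(\K)=\{T\in\bB(\cH\otimes\K):\xi^*T\eta\in E\text{ for all }\xi,\eta\in\K\}.
\]
In any orthonormal basis of $\K$, this is the space of bounded matrices with entries in $E$. A completely bounded map $\varphi$ on $E$ can be applied entrywise, and the resulting map is characterized by $\xi^*(\varphi\otimes\id)(T)\eta=\varphi(\xi^*T\eta)$. It is ucp, or completely isometric, whenever $\varphi$ is. Amplifying a ucp projection $\bB(\cH)\to\R$ shows that $\R\fub\bB(\K)$ is injective. Finally, if $\K$ is the $L^2$-space of a Radon measure, then multiplication by a bounded continuous $E$-valued function $F$ lies in $E\fub\bB(\K)$, and $\varphi\otimes\id$ sends it to multiplication by $\varphi\circ F$.

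\subsection{Groupoids and their reduced crossed products}\label{ss:groupoids}

See \cite{KS,MW,Tu} for background. Throughout, $G$ is a topological groupoid in which every point has a compact Hausdorff neighbourhood, the unit space $\Go$ is Hausdorff, and $(\lambda^u)$ is a left Haar system. The range and source maps $r,s$ are then open, and hence so is multiplication. The space $G_u=s^{-1}(u)$ and the isotropy group $G_u^u$ are locally compact Hausdorff. We give $G_u$ the image $\lambda_u$ of $\lambda^u$ under inversion. This measure has full support and is invariant under right translation by $G_u^u$.

A \emph{$G$-$\rC^*$-algebra} is a $\rC_0(\Go)$-algebra $\cC$, with fibres $\cC_u$, together with $*$-isomorphisms $\alpha_\gamma:\cC_{s(\gamma)}\to\cC_{r(\gamma)}$ that form a continuous action on the associated upper semicontinuous bundle. For a closed $\rC_0(\Go)$-submodule $E\subseteq\cC$, let $E_u$ be the closure of its image in $\cC_u$. We call $E$ \emph{invariant} if $\alpha_\gamma(E_{s(\gamma)})=E_{r(\gamma)}$ for all $\gamma$. In that case, $\rC_c(G,E)$ denotes the span of the continuous compactly supported sections $\gamma\mapsto f(\gamma)\in E_{r(\gamma)}$ on Hausdorff open subsets of $G$, extended by zero. The space $\rC_c(G,\cC)$ is a $*$-algebra under
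\[
(fg)(\gamma)=\int f(\eta)\,\alpha_\eta(g(\eta^{-1}\gamma))\,d\lambda^{r(\gamma)}(\eta),\qquad f^*(\gamma)=\alpha_\gamma(f(\gamma^{-1}))^*.
\]
A $*$-representation $\pi:\cC_u\to\bB(\cH)$ induces a $*$-representation on $\cH\otimes L^2(G_u)$ by
\[
(\Ind\pi(f)\xi)(\gamma)=\int_{G_u}\pi\big(\alpha_\gamma^{-1}(f(\gamma\eta^{-1}))\big)\xi(\eta)\,d\lambda_u(\eta).
\]
The integral kernel is continuous on $G_u\times G_u$, even if $G$ is not Hausdorff. Hence $\sup_{u,\pi}\|\Ind\pi(f)\|$ is a norm, and the completion is the \emph{reduced crossed product} $\cC\rtimes_rG$. We write $E\rtimes_rG$ for the closure of $\rC_c(G,E)$. Note that $\Ind\pi$ maps $E\rtimes_rG$ into $[\pi(E_u)]\fub\bB(L^2(G_u))$, and that $\Ind(\pi'\circ\pi)=(\pi'\otimes\id)\circ\Ind\pi$. So one faithful representation of each fibre suffices to compute the norm.

Adjoining a new unit to each fibre gives a $G$-$\rC^*$-algebra $\cC^\sharp=\cC+\rC_0(\Go)$. Its crossed product contains $\cC\rtimes_rG$ as an ideal and $\D:=\rC^*_r(G)$ as a subalgebra, and there is a $*$-homomorphism onto $\D$ that kills the former and fixes the latter. The algebra $\cC^\sharp$ acts by multipliers, with $(cf)(\gamma)=c(r(\gamma))f(\gamma)$ and $(fc)(\gamma)=f(\gamma)\alpha_\gamma(c(s(\gamma)))$. Partitions of unity give
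\begin{equation}\label{eq:span}
E\rtimes_rG=[E\D]=[\D E]
\end{equation}
for every invariant $E\subseteq\cC^\sharp$. If $\pi$ is a unital representation of $\cC_u^\sharp$, then $\Ind\pi$ is non-degenerate, and it sends the multiplier $c$ to
\[
M_\pi(c)=\text{multiplication by }\gamma\mapsto\pi\big(\alpha_\gamma^{-1}(c(r(\gamma)))\big).
\]

\begin{definition}
An \emph{operator algebra dynamical system} $(\A,G,\alpha)$ is given by a $G$-$\rC^*$-algebra $(\cC,\alpha)$ and a closed subalgebra $\A\subseteq\cC$ that is an invariant $\rC_0(\Go)$-submodule and generates $\cC$. Its \emph{reduced crossed product} is $\A\rtimes_rG$.
\end{definition}

For a group this covers all continuous actions by completely isometric automorphisms, as one may take $\cC=\rC^*_e(\A)$. By \eqref{eq:span}, $\A\rtimes_rG$ is an operator algebra and a $\D$-bimodule, and it generates $\cC\rtimes_rG$. Let $\eps_u:\cC_u\to\rC^*_e(\A_u)$ be the quotient map, with its range faithfully represented. Each $\eps_u$ is completely isometric on $\A_u$, so
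\begin{equation}\label{eq:ci}
\textstyle\bigoplus_u\Ind\eps_u\ \text{ is completely isometric on }\A\rtimes_rG.
\end{equation}
In particular, $\A\rtimes_rG$ does not depend on $\cC$.

The fibres of $\rC^*_e(\A)$ can be larger than the algebras $\rC^*_e(\A_u)$ (see Example \ref{e:double}), so the existence of an action on $\rC^*_e(\A)$ needs an argument. In the next lemma, limits are taken over full, not punctured, neighbourhoods.

\begin{lemma}\label{l:action}
Let $\cC$ be a $\rC_0(\Go)$-algebra, and let $\pi_u:\cC\to\Q_u$ be jointly injective $*$-homomorphisms such that $\pi_u$ factors through $\cC_u$. Let $\beta_\gamma:\Q_{s(\gamma)}\to\Q_{r(\gamma)}$ be $*$-isomorphisms with $\beta_{\gamma\eta}=\beta_\gamma\beta_\eta$. Say that $c$ is \emph{matched} with $c'$ at $\gamma$ if
\[
\delta_\gamma(c,c'):=\limsup_{\eta\to\gamma}\|\pi_{r(\eta)}(c')-\beta_\eta(\pi_{s(\eta)}(c))\|=0.
\]
Suppose that, for each $\gamma$, the elements $c$ that are matched with some $c'$ at $\gamma$ generate $\cC$. Then $\cC$ is a $G$-C*-algebra, with $\alpha_\gamma(c(s(\gamma)))=c'(r(\gamma))$ for matched pairs.
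\end{lemma}

\begin{proof}
Joint injectivity gives $\|c(u)\|=\limsup_{v\to u}\|\pi_v(c)\|$. Since $r$ and $s$ are open, a pair matched at $\gamma$ satisfies $\|c'(r(\gamma))\|=\|c(s(\gamma))\|$. Matched pairs form a $*$-algebra, so the formula defines an isometric $*$-homomorphism $\alpha_\gamma$. Moreover
\[
\|c'(r(\gamma))-\alpha_\gamma(c(s(\gamma)))\|=\delta_\gamma(c,c'),\qquad c,c'\in\cC.
\]
Indeed, if $c$ is matched with $c''$, both sides equal $\|(c'-c'')(r(\gamma))\|$, and such $c$ are dense. The right side is upper semicontinuous in $\gamma$, which gives continuity of $\alpha$. If $c$ is matched with $c'$ at $\eta$, and $c'$ with $c''$ at $\gamma$, then $c$ is matched with $c''$ at $\gamma\eta$ because multiplication is open. Thus $\alpha_{\gamma\eta}=\alpha_\gamma\alpha_\eta$. For a unit $u$, the map $\alpha_u$ is an injective idempotent, hence the identity.
\end{proof}

Let $I\lhd\cC$ be the Shilov ideal of $\A$. For $a\in M_n(\A)$ we have
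\[
\|a(u)+M_n(I_u)\|=\inf_\psi\|\psi a+M_n(I)\|=\inf_\psi\|\psi a\|=\|a(u)\|,
\]
where $\psi$ runs over the positive contractions in $\rC_0(\Go)$ with $\psi(u)=1$. So $\eps_u$ kills $I_u$. The joint kernel of the maps $c\mapsto\eps_u(c(u))$ is a boundary ideal, and therefore equals $I$. Thus the $\eps_u$ are jointly injective on $\rC^*_e(\A)$. Lemma \ref{l:action}, with $\beta_\gamma$ the extension of $\alpha_\gamma|_{\A_{s(\gamma)}}$ to the envelopes, shows that $\alpha$ descends to $\rC^*_e(\A)$. \emph{From now on, we take $\cC=\rC^*_e(\A)$ for any dynamical system.}

\subsection{Product systems, Cuntz-Pimsner algebras, and their dynamics}\label{ss:ps}

Let $P$ be a submonoid of a group. A \emph{product system} $X=(X_p)_{p\in P}$ over $\B=X_e$ is a family of $\rC^*$-correspondences over $\B$ with an associative multiplication that extends the module actions and induces isomorphisms $X_p\otimes_\B X_q\cong X_{pq}$ for $p\neq e$. The creation operators on the Fock module $\F_X=\bigoplus_pX_p$ generate a $\rC^*$-algebra $\T_X$, and their closed span is the \emph{tensor algebra} $\T_X^+$. We regard each $X_p$ as a subspace of $\T_X$ and put $\cO_X^r:=\rC^*_e(\T_X^+)$. Sehnem \cite{Seh} identified this envelope with the reduced covariance algebra of $X$; see also \cite{Par}.

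A single, possibly degenerate, correspondence $X$ with left action $\varphi_X$ is identified with the product system $(X^{\otimes n})_{n\geq0}$. Then $\T_X$ is the universal Toeplitz algebra of $X$, and the \emph{Cuntz-Pimsner algebra} is $\cO_X=\T_X/\K(\F_XJ_X)$, where
\[
J_X=\varphi_X^{-1}(\K(X))\cap(\ker\varphi_X)^\perp
\]
is Katsura's ideal \cite{Kat}. By \cite[Theorem 3.7]{KK}, $\cO_X=\rC^*_e(\T_X^+)=\cO_X^r$.

Suppose that $\B$ is a $\rC_0(\Go)$-algebra and that $(\psi b)\xi=(b\xi)\psi$ for $\psi\in\rC_0(\Go)$, $b\in\B$ and $\xi\in X_p$. The fibres $X_p(u)=X_p\otimes_\B\B_u$ then form a product system $X(u)$ over $\B_u$. A \emph{generalized gauge action} of $G$ on $X$ is a family of product system isomorphisms $\alpha_\gamma:X(s(\gamma))\to X(r(\gamma))$ that gives a continuous action on the bundle of each $X_p$.

In this situation $\T_X$ is a $\rC_0(\Go)$-algebra, and the maps $\T_X\to\T_{X(u)}$, $t\mapsto t\otimes1$, are jointly injective. By continuity of $\alpha$, each $\xi\in X_p$ is matched at $\gamma$ with any lift of $\alpha_\gamma(\xi(s(\gamma)))$. So Lemma \ref{l:action} makes $\T_X$ a $G$-$\rC^*$-algebra in which $\T_X^+$ and all $X_p$ are invariant, and $G$ acts on $\cO_X^r$ as well. By \eqref{eq:span}, the subspaces $X_p\rtimes_rG\subseteq\T_X\rtimes_rG$ form a product system over $\B\rtimes_rG$, with inner products $\langle f,g\rangle=f^*g$. We denote it by $X\rtimes_rG$.

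\section{Reduced crossed products and their C*-envelopes}\label{s:env}

We first prove a uniqueness theorem for extensions of the regular representation of a group action (Theorem \ref{t:rigid}). We then transfer it from the isotropy groups to $G$ (Proposition \ref{p:base}) and deduce Theorem \ref{t:b}.

Until the end of the proof of Theorem \ref{t:rigid}, let $H$ be a locally compact Hausdorff group, with left Haar measure $|\cdot|$, modular function $\Delta$ and left regular representation $L$. Let $\alpha$ be a point-norm continuous action of $H$ by unital complete order automorphisms of a norm-closed operator system $\cS$. Write
\[
\cS\subseteq\E=\rC^*_e(\cS)\subseteq\R\subseteq\bB(\cH),
\]
where $\R$ is the injective envelope, represented faithfully and unitally as a $\rC^*$-algebra. The action extends continuously to $\E$. Define a $*$-homomorphism
\[
\widetilde\alpha:\E\to\R\fub\bB(L^2(H)),\qquad\widetilde\alpha(c)=\text{multiplication by }t\mapsto\alpha_t^{-1}(c).
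\]
By an \emph{extension} we mean a ucp map $\theta:\E\to\R\fub\bB(L^2(H))$ that agrees with $\widetilde\alpha$ on $\cS$. Its \emph{defect} is
\[
D_\theta(a,b)=\theta(a^*b)-\widetilde\alpha(a^*b),\qquad D_\theta(a)=D_\theta(a,a),\qquad a,b\in\cS.
\]
The matrices $(D_\theta(a_i,a_j))_{i,j}$ are positive by the Schwarz inequality. If $D_\theta(a)=0$ for all $a$, then $\cS$ lies in the multiplicative domain of $\theta$, and $\theta=\widetilde\alpha$.

Our first lemma replaces a non-zero defect by one that has a continuous lower bound.

\begin{lemma}\label{l:smooth}
Suppose that some extension differs from $\widetilde\alpha$. Then there are an extension $\theta$, an element $a\in\cS$, and a norm continuous function $z:H\times H\to\R$ with $\|z(e,e)\|=1$, such that
\begin{equation}\label{eq:lower}
\big\langle(T\otimes\id)\big(D_\theta(\alpha_g(a))\big)F,F\big\rangle\geq\Big\|\int_HT(z(v,g))F(v)\,dv\Big\|^2
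\end{equation}
for all $g\in H$, all ucp maps $T:\R\to\bB(\K)$ and all compactly supported $F\in L^2(H,\K)$.
\end{lemma}

\begin{proof}
Choose an extension $\theta_0$, a contraction $a_0\in\cS$ and a unit vector $\xi_0\in L^2(H)$ with $\xi_0^*D_{\theta_0}(a_0)\xi_0\neq0$. Put $\beta(b)=\xi_0^*D_{\theta_0}(a_0,b)$. This is bounded and linear in $b\in\cS$, and
\begin{equation}\label{eq:2by2}
\begin{pmatrix}1&\beta(b)\\ \beta(b)^*&D_{\theta_0}(b)\end{pmatrix}\geq0\quad\text{in }\R\fub\bB(\bC\oplus L^2(H)).
\end{equation}
For $\varphi,\psi\in\rC_c(H)$ with $\psi\geq0$ and $\int\psi=1$, set $a=\int\varphi(h)\alpha_h(a_0)\,dh$ and
\[
\theta(c)=\int\psi(y)L_y^*\theta_0(\alpha_y(c))L_y\,dy,\qquad Z_g=\int\psi(y)\beta(\alpha_{yg}(a))L_y\,dy.
\]
These are weak integrals whose matrix entries are norm convergent integrals in $\R$. As $L_y^*\widetilde\alpha(\alpha_y(c))L_y=\widetilde\alpha(c)$, the map $\theta$ is an extension. Take $b=\alpha_{yg}(a)$ in \eqref{eq:2by2}, conjugate by $1\oplus L_y$, and integrate against $\psi$. This gives
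\[
\begin{pmatrix}1&Z_g\\ Z_g^*&D_\theta(\alpha_g(a))\end{pmatrix}\geq0.
\]
Applying $T\otimes\id$, we see that the left side of \eqref{eq:lower} is at least $\|(T\otimes\id)(Z_g)F\|^2$.

For compactly supported $\eta\in L^2(H)$ we have
\[
Z_g\eta=\int\beta(\alpha_h(a_0))\Big(\int\psi(y)\varphi(g^{-1}y^{-1}h)L_y\eta\,dy\Big)dh.
\]
Evaluate the inner integral at $t$ and substitute $y=tv^{-1}$. We obtain $Z_g\eta=\int z(v,g)\eta(v)\,dv$, where
\[
z(v,g)=\int\beta(\alpha_h(a_0))k_{v,g,h}\,dh,\qquad k_{v,g,h}(t)=\Delta(v)^{-1}\psi(tv^{-1})\varphi(g^{-1}vt^{-1}h).
\]
The function $z$ is $\R$-valued and norm continuous. Hence $(T\otimes\id)(Z_g)F=\int T(z(v,g))F(v)\,dv$, first for elementary tensors and then for all compactly supported $F$. This proves \eqref{eq:lower}.

The linear map $k\mapsto\int\beta(\alpha_h(a_0))k(\cdot,h)\,dh$ on $\rC_c(H\times H)$ is continuous in the inductive limit topology. It is non-zero because $\beta(a_0)\xi_0\neq0$. The functions $(t,h)\mapsto\psi(t)\varphi(t^{-1}h)$ span a dense subspace, so $z(e,e)\neq0$ for some choice of $\varphi$ and $\psi$. It remains to rescale $\varphi$.
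\end{proof}

Next we construct test vectors for the iterates of $\theta$. They describe a long walk in $H$ that stays near $e$, although every other step is almost independent of all the remaining steps. The walk is confined by constraining its increments over a family of dyadic intervals, the one used in Fenwick's binary indexed tree \cite{Fen}. We write points of $H^{2n}$ as $t=(x_1,y_1,\dots,x_n,y_n)$, and put $p_0=e$ and $p_j=x_1y_1\cdots x_jy_j$.

\begin{lemma}\label{l:walk}
Let $U$ be a neighbourhood of $e$ and let $R>0$. There are an integer $n$, a compact neighbourhood $V\subseteq U$ of $e$ with $n|V|>R$, a unit vector $f\in L^2(H^{2n})$, and unit vectors $f_k\in L^2(H^{2n-1})$ in the variables other than $x_k$, such that for $1\leq k\leq n$:
\begin{enumerate}
\item[(a)] $f$ vanishes unless $x_k\in V$ and $p_{k-1}\in U$;
\item[(b)] $f_k$ vanishes unless $y_kx_{k+1}y_{k+1}\cdots x_ny_n\in U$;
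\item[(c)] $\big\|f-|V|^{-1/2}1_V(x_k)f_k\big\|\leq1/10$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $U$ is open. By the Gleason-Yamabe theorem (see \cite{Tao}), there are an open subgroup $H'\subseteq H$ and a compact normal subgroup $N\lhd H'$ such that $N\subseteq U$ and $H'/N$ is a connected Lie group, say of dimension $d\geq0$. Fix a left invariant Riemannian metric on $H'/N$, and let $B(\rho)\subseteq H'$ be the preimage of the closed $\rho$-ball about the identity. These sets are compact symmetric neighbourhoods of $e$, they lie in $U$ for small $\rho$, and $B(\rho)B(\rho')\subseteq B(\rho+\rho')$. There are constants $c>0$ and $\kappa\geq1$ with
\[
|B(\rho)|=c\rho^d(1+O(\rho^2))\ \text{ as }\rho\to0,\qquad gB(\rho)g^{-1}\subseteq B(\kappa\rho)\ \text{ for }g\in B(1).
\]
For a large integer $m$, put
\[
n=2^m-1,\qquad V=B(m^{-4}/\kappa),\qquad W=B(m^{-2}),\qquad W'=B(m^{-2}-m^{-4}).
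\]
As $m\to\infty$ we have $n|V|\to\infty$ and $(|W'|/|W|)^m\to1$, and eventually $B(2/m)\subseteq U$.

For $1\leq j\leq n$, let $j^-$ be $j$ minus the largest power of $2$ dividing $j$, and let $I_j=\{j^-+1,\dots,j\}$. Each set $\{1,\dots,j\}$ is a disjoint union of at most $m$ of these intervals. Each $k$ lies in at most $m$ of them, since distinct intervals of equal length are disjoint. Put $w_j=p_{j^-}^{-1}p_j$, the ordered product of the $x_iy_i$ with $i\in I_j$. As $w_j$ is $y_j$ multiplied on the left by a function of the earlier coordinates, the map
\[
t\mapsto(x_1,w_1,\dots,x_n,w_n)
\]
is a measure preserving homeomorphism of $H^{2n}$. So the compact set
\[
\Xi=\{t:x_j\in V\text{ and }w_j\in W\text{ for all }j\}
\]
has measure $|V|^n|W|^n$. On $\Xi$, every $p_j$ lies in $W^m\subseteq B(1/m)$. Thus $f=|\Xi|^{-1/2}1_\Xi$ satisfies (a).

Let $t^{(k)}$ be $t$ with $x_k$ replaced by $e$, and let $\Xi_k=\{t:x_k\in V,\ t^{(k)}\in\Xi\}$. The same change of variables gives $|\Xi_k|=|\Xi|$. The normalized indicator function of $\Xi_k$ has the form $|V|^{-1/2}1_V(x_k)f_k$. The product in (b) is $p_{k-1}^{-1}p_n$ evaluated at $t^{(k)}$, so on $\Xi_k$ it lies in $B(2/m)$. This gives (b).

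Let $t\in\Xi$. If $k\notin I_j$, then $w_j(t^{(k)})=w_j(t)$. If $k\in I_j$, then
\[
w_j(t^{(k)})=gx_k^{-1}g^{-1}w_j(t)\in B(m^{-4})w_j(t),\qquad\text{where }g=p_{j^-}^{-1}p_{k-1}\in B(1).
\]
Hence $t\in\Xi_k$ provided that $w_j(t)\in W'$ for the at most $m$ indices $j$ with $k\in I_j$. It follows that $|\Xi\cap\Xi_k|/|\Xi|\geq(|W'|/|W|)^m$. The square of the norm in (c) equals $2-2|\Xi\cap\Xi_k|/|\Xi|$, so (c) holds for large $m$.
\end{proof}

\begin{theorem}\label{t:rigid}
Let $\Q$ be a unital C*-algebra generated by a copy of the operator system $\cS$, and let $\eps:\Q\to\E$ be the canonical quotient map. Then $\widetilde\alpha\circ\eps$ is the only ucp map $\Q\to\R\fub\bB(L^2(H))$ that agrees with $\widetilde\alpha$ on $\cS$.
\end{theorem}

\begin{proof}
Suppose first that $\Q=\E$ and that the conclusion fails. Take $\theta$, $a$ and $z$ from Lemma \ref{l:smooth}, and put $z_0=z(e,e)$.

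For a neighbourhood $U$ of $e$, call a ucp map $T:\R\to\R$ \emph{$U$-small} if $\|T(b)-b\|\leq\sup_{g\in U}\|\alpha_g(b)-b\|$ for all $b\in\cS$. We claim that, for some $U$,
\begin{equation}\label{eq:small}
\|T(z_0)\|>7/10\quad\text{for every $U$-small map }T.
\end{equation}
If not, choose a counterexample $T_U$ for each $U$. The net $(T_U)$ defines a ucp map from $\R$ into the $\rC^*$-algebra of bounded nets in $\R$ modulo null nets. On $\cS$ this is the embedding by constant nets, so the map is isometric by essentiality. But it sends $z_0$ to an element of norm at most $7/10$, which proves the claim. Shrinking $U$, we may assume that it is symmetric and that $\|z(v,g)-z_0\|\leq1/10$ for $v,g\in U$. Apply Lemma \ref{l:walk} with this $U$ and $R=4\|a\|^2$.

By injectivity, extend $\theta$ to a ucp map $\R\to\R\fub\bB(L^2(H))$. Define ucp maps
\[
\theta^{(l)}:\R\to\R\fub\bB(L^2(H^l)),\qquad\theta^{(0)}=\id,\qquad\theta^{(l+1)}=(\theta^{(l)}\otimes\id)\circ\theta,
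\]
where the variable produced by the first application of $\theta$ is listed first. For $b\in\cS$, the operator $\theta^{(l)}(b)$ is multiplication by $(t_1,\dots,t_l)\mapsto\alpha_{t_1\cdots t_l}^{-1}(b)$.

For $0\leq i\leq2n$, let $A_i$ be the operator on $\cH\otimes L^2(H^{2n})$ of multiplication by
\[
(t_1,\dots,t_i)\mapsto\theta^{(2n-i)}\big(\alpha_{t_1\cdots t_i}^{-1}(a^*a)\big),
\]
where the values act in the last $2n-i$ variables. Then $A_0\leq\|a\|^2$ and $A_{2n}\geq0$. The difference $A_{i-1}-A_i$ is positive, since it is multiplication by
\[
(t_1,\dots,t_{i-1})\mapsto(\theta^{(2n-i)}\otimes\id)\big(D_\theta(\alpha_{t_1\cdots t_{i-1}}^{-1}(a))\big).
\]
We estimate the differences with $i=2k-1$, for which $t_i=x_k$. Let $\zeta\in\cH$ be a unit vector. Write $l_k=2n-2k+1$ and $\tau=(x_1,y_1,\dots,x_{k-1},y_{k-1})$, and define $Y_k\in\cH\otimes L^2(H^{2n-1})$ by
\[
Y_k(\tau,\cdot)=\int_V\theta^{(l_k)}\big(z(v,p_{k-1}^{-1})\big)\big(\zeta\otimes f(\tau,v,\cdot)\big)\,dv.
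\]
Applying \eqref{eq:lower} with $T=\theta^{(l_k)}$ and integrating over $\tau$, we get
\begin{equation}\label{eq:budget}
\sum_{k=1}^n\|Y_k\|^2\leq\sum_{k=1}^n\big\langle(A_{2k-2}-A_{2k-1})(\zeta\otimes f),\zeta\otimes f\big\rangle\leq\|a\|^2.
\end{equation}

By (a) and the Cauchy-Schwarz inequality, replacing $z(v,p_{k-1}^{-1})$ with $z_0$ changes $Y_k$ by at most $|V|^{1/2}/10$ in norm. By (c), then replacing $f$ with $|V|^{-1/2}1_V(x_k)f_k$ changes it by at most the same amount. The resulting vector is $|V|^{1/2}(\theta^{(l_k)}(z_0)\otimes1)(\zeta\otimes f_k)$, where $1$ acts in the variables $\tau$. Therefore
\[
\|Y_k\|\geq|V|^{1/2}\big(\|T_k(z_0)\zeta\|-2/10\big),\qquad\text{where }T_k=f_k^*\big(\theta^{(l_k)}(\cdot)\otimes1\big)f_k.
\]
Each $T_k$ is a ucp map $\R\to\R$, and it is $U$-small by (b). Hence so is $T=\frac1n\sum_kT_k$. By \eqref{eq:small}, we may choose $\zeta$ with $\|T(z_0)\zeta\|\geq7/10$. Then $\frac1n\sum_k\|Y_k\|\geq|V|^{1/2}/2$, and so
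\[
\sum_{k=1}^n\|Y_k\|^2\geq n|V|/4>\|a\|^2.
\]
This contradicts \eqref{eq:budget} and settles the case $\Q=\E$.

For general $\Q$, let $\theta=S^*\sigma(\cdot)S$ be a Stinespring dilation of a ucp map as in the statement. Extend $\sigma|_\cS$ to a ucp map $\sigma'$ on $\E$, and let $\Phi:\bB(\cH)\to\R$ be a ucp projection. Then $(\Phi\otimes\id)(S^*\sigma'(\cdot)S)$ is an extension, so it equals $\widetilde\alpha$. For $b\in\cS\subseteq\Q$, the Schwarz inequality gives
\[
\theta(b)^*\theta(b)=\widetilde\alpha(\eps(b^*b))\geq(\Phi\otimes\id)\big(S^*\sigma(b)^*\sigma(b)S\big)=\theta(b^*b)\geq\theta(b)^*\theta(b).
\]
Thus $\cS$ lies in the multiplicative domain of $\theta$, and $\theta=\widetilde\alpha\circ\eps$.
\end{proof}

We return to a dynamical system $(\A,G,\alpha)$ with $\cC=\rC^*_e(\A)$, and put $\A^\sharp=\A+\rC_0(\Go)$. Fix $u\in\Go$. We use the notation above for
\[
H=G_u^u,\qquad\cS=[\bC1+\A_u+\A_u^*],\qquad\Q=\cC_u^\sharp.
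\]
In particular, $\eps:\cC_u^\sharp\to\E\subseteq\R\subseteq\bB(\cH)$ is a unital representation.

\begin{proposition}\label{p:base}
The only ccp map $\theta:\cC^\sharp\to\R\fub\bB(L^2(G_u))$ that agrees with $M_\eps$ on $\A^\sharp$ is $M_\eps$.
\end{proposition}

\begin{proof}
The fibres of $r|_{G_u}$ are the cosets $\gamma H$. This bundle need not have a section, but its pullback to $G_u$ is the trivial bundle $G_u\times H$. We will pull $\theta$ back accordingly. Let $\mathcal N\subseteq\bB(\cH\otimes L^2(G_u))$ be the commutant of the multiplication operators $\psi\circ r$ with $\psi\in\rC_0(\Go)$. Since $\rC_0(\Go)$ is central in $\cC^\sharp$ and lies in the multiplicative domain of $\theta$, we have $\theta(\cC^\sharp)\subseteq\mathcal N$ and $\theta(\psi c)=(\psi\circ r)\theta(c)$.

For $f,\xi\in\rC_c(G_u)$, define
\[
(W_f\xi)(\gamma,h)=f(\gamma)\,\xi(\gamma h)\,\Delta(h)^{-1/2},\qquad(\gamma,h)\in G_u\times H.
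\]
By right invariance of $\lambda_u$, the map $W_f$ extends to a bounded operator $L^2(G_u)\to L^2(G_u\times H)$, and $W_f^*W_g$ is multiplication by $\gamma\mapsto\int_H\overline{f(\gamma h)}g(\gamma h)\,dh$. This function is continuous and constant on cosets. So it has the form $w\circ r$, where $w$ is continuous on the compact set $r(\supp f)$ and vanishes elsewhere. Hence $W_f^*W_g$ lies in the von Neumann algebra generated by the $\psi\circ r$, and commutes with $\mathcal N$. (We suppress the identity of $\cH$.) The ranges of the $W_f$ span a dense subspace, by the Stone-Weierstrass theorem.

An operator $T\in\mathcal N$ commutes with the entries of each positive matrix $(W_{f_i}^*W_{f_j})_{i,j}$, so $\|\sum_iW_{f_i}T\xi_i\|\leq\|T\|\,\|\sum_iW_{f_i}\xi_i\|$. Thus there is a unique operator $\iota(T)$ on $\cH\otimes L^2(G_u\times H)$ with
\[
\iota(T)W_f=W_fT,\qquad f\in\rC_c(G_u),
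\]
and $\iota$ is an injective $*$-homomorphism. Write $\mu(\varphi)$ for multiplication by $\varphi\in\rC_0(G_u)$ in the variable $\gamma$. We record three properties of $\iota$.
\begin{itemize}
\item Its range commutes with every $\mu(\varphi)$, because $\mu(\varphi)W_f=W_{\varphi f}$.
\item If $T$ has entries in $\R$, then so does $\iota(T)$, because $(W_f\xi)^*\iota(T)(W_g\eta)=(W_g^*W_f\xi)^*T\eta$.
\item If $T$ is multiplication by a bounded continuous function $F$, then $\iota(T)$ is multiplication by $(\gamma,h)\mapsto F(\gamma h)$.
\end{itemize}

Since $\mu$ and $\iota\circ\theta$ have commuting ranges, they combine to a ccp map
\[
\Theta:\rC_0(G_u)\otimes\cC^\sharp\to\R\fub\bB(L^2(G_u\times H)),\qquad\Theta(\varphi\otimes c)=\mu(\varphi)\iota(\theta(c)).
\]
Consider also the $*$-homomorphism
\[
\rho:\rC_0(G_u)\otimes\cC^\sharp\to\rC_0(G_u,\cC_u^\sharp),\qquad\rho(\varphi\otimes c)(\gamma)=\varphi(\gamma)\,\alpha_\gamma^{-1}(c(r(\gamma))).
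\]
By partitions of unity, $\rho$ is onto, and it maps $\rC_0(G_u)\otimes\A^\sharp$ onto a dense subspace of $\rC_0(G_u,\A_u^\sharp)$. The map $\Theta$ kills the elements $\varphi\otimes\psi c-\varphi\,(\psi\circ r)\otimes c$, and their closed span is an ideal. An irreducible representation of $\rC_0(G_u)\otimes\cC^\sharp$ is evaluation at some $\gamma$, followed by a representation of some fibre $\cC^\sharp_v$. It kills this ideal exactly when $v=r(\gamma)$, that is, exactly when it factors through $\rho$. So the ideal is $\ker\rho$, and $\Theta=\Theta'\circ\rho$ for a ccp $\rC_0(G_u)$-bimodule map $\Theta'$.

We claim that, for all $F\in\rC_0(G_u,\cC_u^\sharp)$,
\begin{equation}\label{eq:theta}
\Theta'(F)=\text{multiplication by }(\gamma,h)\mapsto\alpha_h^{-1}\big(\eps(F(\gamma))\big).
\end{equation}
For $F=\rho(\varphi\otimes c)$, the third property of $\iota$ shows that \eqref{eq:theta} says $\mu(\varphi)\iota(\theta(c))=\mu(\varphi)\iota(M_\eps(c))$. So \eqref{eq:theta} holds on $\rC_0(G_u,\A_u^\sharp)$, and the full claim implies that $\theta=M_\eps$.

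Let $\varphi_0\in\rC_c(G_u)$ be non-negative and equal to $1$ on a compact set $K$. For a unit vector $\xi\in L^2(G_u)$ supported in $K$, the map
\[
\cC_u^\sharp\to\R\fub\bB(L^2(H)),\qquad c\mapsto\xi^*\Theta'(\varphi_0\otimes c)\xi,
\]
is ucp and agrees with $\widetilde\alpha$ on $\cS$. By Theorem \ref{t:rigid}, it equals $\widetilde\alpha\circ\eps$. Polarization gives $\xi^*\Theta'(\varphi_0\otimes c)\eta=\langle\eta,\xi\rangle\widetilde\alpha(\eps(c))$ whenever $\xi$ and $\eta$ are supported in $K$. Given $\varphi,\xi,\eta\in\rC_c(G_u)$, choose $K$ to contain their supports and replace $\eta$ by $\varphi\eta$. We get $\xi^*\Theta'(\varphi\otimes c)\eta=\langle\varphi\eta,\xi\rangle\widetilde\alpha(\eps(c))$. This is \eqref{eq:theta} for $F=\varphi\otimes c$, and the claim follows.
\end{proof}

We can now prove Theorem \ref{t:b}. The use of multipliers in the second step follows \cite{KR2,DT}.

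\begin{theorem}\label{t:env}
Let $(\A,G,\alpha)$ be an operator algebra dynamical system. The Shilov ideal of $\A\rtimes_rG$ in $\rC^*_e(\A)\rtimes_rG$ is $\bigcap_u\ker\Ind\eps_u$. If $G$ is Hausdorff, it is zero.
\end{theorem}

\begin{proof}
Write $B=\A\rtimes_rG$, and let $J$ be its Shilov ideal in $\cC\rtimes_rG$. By \eqref{eq:ci}, $J$ contains the intersection. Regard $J$ as an ideal of $\cC^\sharp\rtimes_rG$, with quotient map $q$.

\emph{Step 1: $q$ is completely isometric on $\D+B$.} Adjoin new units to the domain and range of $q$. Let $x=d+b$ with $d\in M_n(\bC1+\D)$ and $b\in M_n(B)$, and suppose that $\re q(x)\geq0$. The $*$-homomorphism onto $\D$ kills $J$ and $B$, so $\re d\geq0$. For $\delta>0$, put $k=(\re d+\delta)^{-1/2}$. Then
\[
k(\re x+\delta)k=\re(1+kbk),\qquad kbk\in M_n(B).
\]
The image of this element under $q$ is positive. By Meyer's theorem, $q$ is a unital complete isometry on $\bC1+B$, so the element itself is positive. Letting $\delta\to0$ gives $\re x\geq0$. Now let $y$ be a matrix over $\D+B$ with $\|q(y)\|\leq1$. Taking $x=\left(\begin{smallmatrix}1&2y\\0&1\end{smallmatrix}\right)$, we conclude that $\|y\|\leq1$.

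\emph{Step 2: $\Ind\eps_u(J)=0$ for every $u$.} Extend $q$ and $\Ind\eps$ to the multiplier algebra $M(\cC^\sharp\rtimes_rG)$, and consider its subspace
\[
\mathcal M=\bC1+\A^\sharp+\D+B.
\]
By \eqref{eq:span}, an approximate unit $(d_i)$ of $\D$ is an approximate unit of $\cC^\sharp\rtimes_rG$, and $\mathcal Md_i\subseteq\D+B$. For a matrix $x$ over $\mathcal M$, Step 1 gives
\[
\|x\|=\lim_i\|xd_i\|=\lim_i\|q(xd_i)\|\leq\|q(x)\|.
\]
So $q$ is completely isometric on $\mathcal M$. Moreover, $\Ind\eps$ maps $\mathcal M$ into the injective operator system $\R\fub\bB(L^2(G_u))$. Extend $\Ind\eps\circ q^{-1}$ from $q(\mathcal M)$ and compose with $q$. This yields a ucp map
\[
\Psi:M(\cC^\sharp\rtimes_rG)\to\R\fub\bB(L^2(G_u))
\]
that kills $J$ and agrees with $\Ind\eps$ on $\mathcal M$. By Proposition \ref{p:base}, it agrees with $\Ind\eps$ on $\cC^\sharp$. The $\rC^*$-algebra $\D$ lies in its multiplicative domain, so $\Psi=\Ind\eps$ on $[\cC^\sharp\D]=\cC^\sharp\rtimes_rG$. Thus $\Ind\eps(J)=0$. As $\eps$ is completely isometric on $\A_u$, the map $\eps_u$ factors through $\eps|_{\cC_u}$. Hence $\Ind\eps_u(J)=0$, and the first assertion is proved.

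\emph{Step 3: the Hausdorff case.} Let $f,g\in\rC_c(G)$, with restrictions $f_u,g_u\in L^2(G_u)$. For each $b\in\cC\rtimes_rG$ there is $c\in\cC$ such that
\[
\pi(c(u))=f_u^*\Ind\pi(b)\,g_u
\]
for all $u$ and all representations $\pi$ of $\cC_u$. Indeed, if $b\in\rC_c(G,\cC)$, take the restriction of $f^*bg$ to $\Go$, which is a continuous compactly supported section because $G$ is Hausdorff. The general case follows by continuity, since $\|f_u\|$ and $\|g_u\|$ are bounded in $u$.

If $b\in J$, then $\eps_u(c(u))=0$ for all $u$. The $\eps_u$ are jointly injective on $\cC$, so $c=0$. The vectors $f_u$ are dense in $L^2(G_u)$, so $\Ind\pi(b)=0$ for all $\pi$. Hence $b=0$.
\end{proof}

\section{The Hao-Ng isomorphism and the Hausdorff property}\label{s:haong}

To apply Theorem \ref{t:env}, we must recognize the crossed product of a tensor algebra as a tensor algebra. For groups this is done in \cite{KR2,Par}. As in \cite{Par}, we compare Fock modules.

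\begin{proposition}\label{p:fock}
Let $\alpha$ be a generalized gauge action of $G$ on a product system $X$. Suppose that $G$ is Hausdorff, or that $X$ is a single correspondence. Then $\T_X\rtimes_rG\cong\T_{X\rtimes_rG}$ canonically, and this isomorphism carries $\T_X^+\rtimes_rG$ onto $\T^+_{X\rtimes_rG}$.
\end{proposition}

\begin{proof}
Put $Y=X\rtimes_rG$. Let $\pi_u$ be a faithful non-degenerate representation of $\B_u$ on $\cH_u$. It induces a faithful representation of $\T_{X(u)}$ on $\F_{X(u)}\otimes_{\pi_u}\cH_u$. Let $\sigma_u$ be the composition of this representation with the quotient map $(\T_X)_u\to\T_{X(u)}$. Then $\Ind\sigma_u$ acts on $\bigoplus_p\K_p$, where
\[
\K_p=L^2\big(G_u,X_p(u)\otimes_{\pi_u}\cH_u\big).
\]
Under this representation $Y_p$ maps $\K_q$ into $\K_{pq}$, and $Y_e$ acts on $\K_e$ by $\Ind\pi_u$. By \eqref{eq:span} and a partition of unity, $[\Ind\sigma_u(Y_p)\K_e]=\K_p$. So the maps $y\otimes\zeta\mapsto\Ind\sigma_u(y)\zeta$ define a unitary
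\[
\F_Y\otimes_{\Ind\pi_u}\K_e\to\textstyle\bigoplus_p\K_p,
\]
and it intertwines the creation operator of $y\in Y_p$ with $\Ind\sigma_u(y)$. Since $\bigoplus_u\Ind\pi_u$ is faithful on $Y_e$, the range of $\bigoplus_u\Ind\sigma_u$ is canonically isomorphic to $\T_Y$.

It remains to see that $\bigoplus_u\Ind\sigma_u$ is faithful. If $G$ is Hausdorff, this follows from Step 3 of the preceding proof, because the $\sigma_u$ are jointly injective on $\T_X$. If $X$ is a single correspondence, then $(\T_X)_u$ is generated by a Toeplitz representation of $X(u)$. By universality, the map $(\T_X)_u\to\T_{X(u)}$ is an isomorphism, so each $\sigma_u$ is faithful. Finally, both $\T_X^+\rtimes_rG$ and $\T_Y^+$ are the closed span of the $Y_p$.
\end{proof}

For a single correspondence, the proof shows that $(\T_X^+)_u=\T^+_{X(u)}$. So $\eps_u$ is the canonical map $(\cO_X)_u\to\cO_{X(u)}$, and Theorem \ref{t:env} gives a form of the Hao-Ng isomorphism that holds for every groupoid.

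\begin{corollary}\label{c:formula}
For every generalized gauge action of $G$ on a C*-correspondence $X$, there is a canonical surjection $\cO_X\rtimes_rG\to\cO_{X\rtimes_rG}$. Its kernel is the joint kernel of the representations induced from the maps $(\cO_X)_u\to\cO_{X(u)}$, $u\in\Go$.
\end{corollary}

We turn to the necessity of the Hausdorff property. The proof for groups in \cite{MS} rests on the fact that reduced crossed products preserve essential ideals. For particular non-Hausdorff groupoids, singular elements of the kind studied in \cite{Exel} obstruct this. The next lemma produces such an element for every non-Hausdorff groupoid, once suitable coefficients are allowed. The space we use is a variant of the Hausdorff covers in \cite{Tu,BGHL}.

\begin{lemma}\label{l:singular}
If $G$ is not Hausdorff, there is a commutative $G$-C*-algebra $\B$ with an essential invariant ideal $I$ such that $I\rtimes_rG$ is not essential in $\B\rtimes_rG$.
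\end{lemma}

\begin{proof}
Let $\Omega$ be the set of ultrafilters on the set $\Go$ that converge in $\Go$. It is open in the Stone-\v{C}ech compactification of the discrete set $\Go$, and the limit map $\ell:\Omega\to\Go$ is continuous. The principal ultrafilters form a dense open subset $\Omega_0$. Let $N_\omega$ be the set of all limits of $\omega\in\Omega$ in $G$. By continuity of the groupoid operations, it is a subgroup of the isotropy group at $\ell(\omega)$. It is trivial for $\omega\in\Omega_0$, since $G$ is a $T_1$ space. We need two facts.
\begin{enumerate}
\item[(i)] If $\omega_i\to\omega$, $k_i\in N_{\omega_i}$ and $k_i\to k$, then $k\in N_\omega$. Indeed, for an open set $U\ni k$ we eventually have $U\cap\Go\in\omega_i$, and hence $U\cap\Go\in\omega$.
\item[(ii)] If $K$ is a compact neighbourhood of $k\in N_\omega$, then $N_{\omega'}$ meets $K$ for all $\omega'$ near $\omega$. Indeed, such $\omega'$ contain $K\cap\Go$, and so have a limit in $K$.
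\end{enumerate}

Let $\widetilde Z=\{(\gamma,\omega)\in G\times\Omega:s(\gamma)=\ell(\omega)\}$. Let $q:\widetilde Z\to Z$ be the quotient map that identifies $(\gamma,\omega)$ with $(\gamma k,\omega)$ for $k\in N_\omega$. By (ii), $q$ is open. By (i), the equivalence relation is closed. Hence $Z$ is Hausdorff.

Let $(\gamma,\omega)\in\widetilde Z$. As $s$ is open, this point is the limit of a net $(\gamma_i,\omega_i)$ in $\widetilde Z$ with $\omega_i\in\Omega_0$. For $k\in N_\omega$ we have $s(\gamma_i)=\ell(\omega_i)\to k$, so $\gamma_i\to\gamma k$ as well. Thus $\gamma$ and $\gamma k$ lie in a common Hausdorff open set only if they are equal. In other words, $q$ is injective on $\widetilde Z_U=\widetilde Z\cap(U\times\Omega)$ for each Hausdorff open $U\subseteq G$. So $q$ is a local homeomorphism, and $Z$ is locally compact. Left multiplication makes $Z$ a $G$-space, with anchor map $r(q(\gamma,\omega))=r(\gamma)$. The part $Z_0$ of $Z$ over $\Omega_0$ is open, dense and invariant. Put $\B=\rC_0(Z)$ and $I=\rC_0(Z_0)$.

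Since $G$ is not Hausdorff, some net $(\gamma_i)$ has distinct limits $\gamma$ and $\gamma'$. These have the same range and the same source, and the units $\gamma_i^{-1}\gamma_i$ converge to the non-unit $k_0=\gamma^{-1}\gamma'$. So $k_0\in N_{\omega_0}$ for some $\omega_0\in\Omega$. Put $u_0=\ell(\omega_0)$ and $z_0=q(u_0,\omega_0)=q(k_0,\omega_0)$. Choose Hausdorff open sets $U_0\ni u_0$ and $U_1\ni k_0$, and let $O=q(\widetilde Z_{U_0})\cap q(\widetilde Z_{U_1})$. The two local inverses of $q$ on $O$ have the form $z\mapsto(\sigma_i(z),\omega(z))$ with $\sigma_i(z)\in U_i$. We have $\sigma_0(z_0)=u_0$ and $\sigma_1(z_0)=k_0$, whereas $\sigma_0=\sigma_1$ on $O\cap Z_0$.

For $U\subseteq G$, write $U*Z=\{(\gamma,z)\in U\times Z:r(\gamma)=r(z)\}$. Let $Y=\{(z,z')\in O\times O:\omega(z)=\omega(z')\}$, and define
\[
j_i:Y\to G*Z,\qquad j_i(z,z')=\big(\sigma_i(z)\sigma_0(z')^{-1},z\big),\qquad i=0,1.
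\]
The range of $j_i$ consists of the pairs $(\gamma,z)$ with $z\in O$ and $(\gamma^{-1}\sigma_i(z),\omega(z))\in\widetilde Z_{U_0}\cap q^{-1}(O)$. So it is open, and $j_i$ is a homeomorphism onto it, with inverse $(\gamma,z)\mapsto(z,\gamma^{-1}z)$. Choose $\varphi\in\rC_c(Y)$ with $\varphi(z_0,z_0)=1$ and $j_i(\supp\varphi)\subseteq U_i*Z$ for $i=0,1$. Extended by zero, $\varphi\circ j_i^{-1}$ lies in $\rC_c(U_i*Z)$, and so defines an element $b_i\in\rC_c(G,\B)$.

Put $b=b_0-b_1$. The point $(u_0,z_0)=j_0(z_0,z_0)$ is not in the range of $j_1$, since its only possible preimage is $(z_0,z_0)$ and $j_1(z_0,z_0)=(k_0,z_0)$. So $b(u_0,z_0)=1$, and $b\neq0$ in $\B\rtimes_rG$. On the other hand, $b(\gamma,z)=0$ for all $z\in Z_0$. Hence $Ib=0$, and $(I\rtimes_rG)b=0$ by \eqref{eq:span}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:a}]
Theorem \ref{t:env} gives (1)$\Rightarrow$(4). If (4) holds and Proposition \ref{p:fock} applies to $X$, then
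\[
\cO^r_X\rtimes_rG=\rC^*_e(\T_X^+)\rtimes_rG\cong\rC^*_e(\T_X^+\rtimes_rG)\cong\rC^*_e(\T^+_{X\rtimes_rG})=\cO^r_{X\rtimes_rG}
\]
via maps that are the identity on each $X_p\rtimes_rG$. This proves (1)$\Rightarrow$(3) and (4)$\Rightarrow$(2). Clearly (3)$\Rightarrow$(2).

To prove (2)$\Rightarrow$(1), suppose that $G$ is not Hausdorff. Take $\B$ and $I$ from Lemma \ref{l:singular}, and let
\[
X=\B\oplus I\oplus I\oplus\cdots,
\]
with $\B$ acting by multiplication and $G$ acting diagonally. This correspondence is non-degenerate and has injective left action. Suppose that $\varphi_X(b)$ is compact. For $c\in I$, let $c^{(n)}$ be $c$ placed in the $n$-th copy of $I$. Then $\|bc\|=\|\varphi_X(b)c^{(n)}\|\to0$. So $bI=0$, and $b=0$ as $I$ is essential. Thus $J_X=0$ and $\cO_X=\T_X$. By Proposition \ref{p:fock}, the canonical map $\cO_X\rtimes_rG\to\cO_{X\rtimes_rG}$ is the quotient map $\T_{X\rtimes_rG}\to\cO_{X\rtimes_rG}$.

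The summands of $X$ are orthogonal and invariant, so
\[
X\rtimes_rG\cong(\B\rtimes_rG)\oplus(I\rtimes_rG)\oplus(I\rtimes_rG)\oplus\cdots.
\]
The left action is again injective. By Lemma \ref{l:singular}, some non-zero element of $\B\rtimes_rG$ annihilates $I\rtimes_rG$. It acts only on the first summand, and hence compactly. So $J_{X\rtimes_rG}\neq0$, and the quotient map is not injective.
\end{proof}

\begin{example}\label{e:double}
Let $G$ be the interval $[0,1]$ with the point $0$ doubled, viewed as a bundle of groups with fibre $\mathbb Z/2$ at $0$ and trivial fibres elsewhere. This is an amenable \'etale groupoid. Let it act trivially on $\B=\rC([0,1])$, put $I=\rC_0((0,1])$, and let $X=\B\oplus I\oplus I\oplus\cdots$. As above, $\cO_X=\T_X$. Since $X(0)=\bC$, the fibre $(\cO_X)_0$ is the classical Toeplitz algebra $\T_\bC$, while $\cO_{X(0)}=\rC(\mathbb T)$. We have $\B\rtimes_rG=\B\oplus\bC$ and $I\rtimes_rG=I\oplus0$, so $X\rtimes_rG=X\oplus\bC$. Therefore
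\[
\cO_X\rtimes_rG\cong\T_X\oplus\T_\bC,\qquad\cO_{X\rtimes_rG}\cong\T_X\oplus\rC(\mathbb T).
\]
A Toeplitz algebra has the $K$-theory of its coefficient algebra \cite{Kat}. So the $K_1$-groups of these two algebras are $0$ and $\mathbb Z$, and they are not even abstractly isomorphic.
\end{example}

\begin{thebibliography}{99}

\bibitem{BKQR} E. B\'edos, S. Kaliszewski, J. Quigg and D. Robertson, \emph{A new look at crossed product correspondences and associated C*-algebras}, J. Math. Anal. Appl. \textbf{426} (2015).

\bibitem{BLM} D. P. Blecher and C. Le Merdy, \emph{Operator algebras and their modules: an operator space approach}, Oxford University Press, 2004.

\bibitem{BGHL} K. A. Brix, J. Gonzales, J. B. Hume and X. Li, \emph{On Hausdorff covers for non-Hausdorff groupoids}, arXiv:2503.23203.

\bibitem{CT} R. Clou\^atre and I. Thompson, \emph{Rigidity of operator systems: tight extensions and noncommutative measurable structures}, preprint, 2024.

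\bibitem{Dea} V. Deaconu, \emph{Groupoid actions on C*-correspondences}, New York J. Math. \textbf{24} (2018); numbering as in arXiv:1712.10059.

\bibitem{DT} A. Dor-On and I. Thompson, \emph{The Hao-Ng isomorphism theorem for reduced crossed products}, arXiv:2505.00587.

\bibitem{DT2} A. Dor-On and I. Thompson, \emph{Obstructions to the full Hao-Ng isomorphism}, arXiv:2608.31050.

\bibitem{Exel} R. Exel, \emph{Non-Hausdorff \'etale groupoids}, Proc. Amer. Math. Soc. \textbf{139} (2011).

\bibitem{Fen} P. M. Fenwick, \emph{A new data structure for cumulative frequency tables}, Software Pract. Exper. \textbf{24} (1994).

\bibitem{Ham1} M. Hamana, \emph{Injective envelopes of operator systems}, Publ. Res. Inst. Math. Sci. \textbf{15} (1979).

\bibitem{Ham2} M. Hamana, \emph{Tensor products for monotone complete C*-algebras, I}, Japan. J. Math. \textbf{8} (1982).

\bibitem{HN} G. Hao and C.-K. Ng, \emph{Crossed products of C*-correspondences by amenable group actions}, J. Math. Anal. Appl. \textbf{345} (2008).

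\bibitem{Kats} E. G. Katsoulis, \emph{C*-envelopes and the Hao-Ng isomorphism for discrete groups}, Int. Math. Res. Not. IMRN (2017).

\bibitem{KK} E. G. Katsoulis and D. W. Kribs, \emph{Tensor algebras of C*-correspondences and their C*-envelopes}, J. Funct. Anal. \textbf{234} (2006).

\bibitem{KR1} E. G. Katsoulis and C. Ramsey, \emph{Crossed products of operator algebras}, Mem. Amer. Math. Soc. \textbf{258} (2019).

\bibitem{KR2} E. G. Katsoulis and C. Ramsey, \emph{The non-selfadjoint approach to the Hao-Ng isomorphism}, Int. Math. Res. Not. IMRN (2021).

\bibitem{Kat} T. Katsura, \emph{On C*-algebras associated with C*-correspondences}, J. Funct. Anal. \textbf{217} (2004).

\bibitem{KS} M. Khoshkam and G. Skandalis, \emph{Crossed products of C*-algebras by groupoids and inverse semigroups}, J. Operator Theory \textbf{51} (2004).

\bibitem{Mey} R. Meyer, \emph{Adjoining a unit to an operator algebra}, J. Operator Theory \textbf{46} (2001).

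\bibitem{MW} P. S. Muhly and D. P. Williams, \emph{Renault's equivalence theorem for groupoid crossed products}, NYJM Monographs \textbf{3}, 2008.

\bibitem{MS} M. Mukohara and Y. Suzuki, \emph{Stabilization theorem and symmetric structure of Cuntz-Pimsner algebras}, arXiv:2605.21128.

\bibitem{Par} I. A. Paraskevas, \emph{The reduced Hao-Ng isomorphism problem for product systems}, arXiv:2607.17824.

\bibitem{Seh} C. F. Sehnem, \emph{C*-envelopes of tensor algebras of product systems}, J. Funct. Anal. \textbf{283} (2022).

\bibitem{Tao} T. Tao, \emph{Hilbert's fifth problem and related topics}, Graduate Studies in Mathematics \textbf{153}, Amer. Math. Soc., 2014.

\bibitem{Tu} J.-L. Tu, \emph{Non-Hausdorff groupoids, proper actions and K-theory}, Doc. Math. \textbf{9} (2004).

\end{thebibliography}

\end{document}
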